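\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\map}{\dashrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
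\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Chow}{Chow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On del Pezzo foliations on normal projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A del Pezzo foliation is a foliation of rank $r\ge 2$ whose anti-canonical class is ample of index $r-1$. Araujo and Druel classified those of codimension $1$ on factorial klt varieties. We describe del Pezzo foliations of every codimension on all normal complex projective varieties, with no assumption on the singularities of the variety or of the foliation. Up to a quasi-\'etale cover of degree at most $2$, they are exactly the foliations produced by five constructions. The cover cannot be avoided.
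\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A foliation $\sF\subsetneq T_X$ on a normal complex projective variety is \emph{$\bQ$-Fano} when $-K_\sF$ is $\bQ$-Cartier and ample. Its \emph{index} $i_\sF$ is the largest rational number $i$ for which $-K_\sF\sim_\bQ iH$ with $H$ Cartier. As for Fano varieties, a large index is a severe constraint. The index never exceeds the rank $r$, and equality forces $X$ to be a generalized cone. This was proved for manifolds in \cite{ADK08}, for certain klt varieties in \cite{AD14}, and for all normal varieties by H\"oring \cite{Hor14}.

The next case is that of \emph{del Pezzo foliations}, for which $r\ge2$ and $i_\sF=r-1$. Loray, Pereira and Touzet \cite{LPT13} classified them on $\bP^n$, and in codimension $1$ on Fano manifolds of Picard number $1$. On general manifolds they were studied by Araujo and Druel \cite{AD13,AD16}, and Figueredo \cite{Fig19} completed the classification of the log canonical ones of rank at least $3$.

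On singular varieties the main result is \cite[Theorem 1.3]{AD14}, which treats codimension $1$ del Pezzo foliations on factorial klt varieties. The variety is then a projective space, a quadric, a generalized cone over a surface, or a member of one of three series of projective bundles over $\bP^1$. In addition, a theorem of Liu \cite[Theorem 1.3]{Liu22} shows that a $\bQ$-factorial variety carrying a del Pezzo foliation with transcendental leaves is a generalized cone.

Here we drop all three hypotheses of \cite[Theorem 1.3]{AD14}: factoriality, the klt condition, and codimension $1$. We call $(X,L,\sF)$ a \emph{del Pezzo triple} if $X$ is a normal projective variety, $L$ is an ample line bundle, and $\sF\subsetneq T_X$ is a foliation of rank $r\ge2$ with
\[
-K_\sF\sim_\bQ(r-1)L.
\]
Every del Pezzo foliation belongs to such a triple (see Remark~\ref{rem:index} for the converse). By a \emph{base ring} we mean a normal finitely generated graded domain $R=\bigoplus_{j\ge0}R_j$ of dimension at least $2$, with $R_0=\bC$, on which $\Gm$ acts faithfully. We write $\Spec^\times R$ for the complement of the vertex in $\Spec R$.

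\begin{thm}\label{thm:main}
Every del Pezzo triple $(X,L,\sF)$ of rank $r$ has a quasi-\'etale cover of degree at most $2$ that is of one of the following types. Conversely, each of these constructions yields a del Pezzo triple.
\begin{enumerate}
\item \emph{Cone type.} $(X,L)$ is the normal generalized cone with vertex $\bP^{r-2}$ over a polarized normal variety $(Z,M)$, and $\sF$ is the pullback of a foliation by curves $\sG\subsetneq T_Z$ with $K_\sG\sim_\bQ0$.

\item \emph{Quadric type.} For a base ring $R$,
\[
X=\Proj R[x_0,\dots,x_r]\big/\big(q(x)+\textstyle\sum_i\ell_ix_i+c\big),\qquad \deg x_i=1,\qquad L=\sO(1),
\]
and $\sF$ is induced by $X\map\Proj R$. Here $q$ is a complex quadratic form of rank at least $3$, $\ell_i\in R_1$, $c\in R_2$, and $\Gm$ acts freely on $\{c=0\}\subset\Spec^\times R$.

\item \emph{Veronese type.} For a base ring $R$ such that all stabilizers on $\Spec^\times R$ have order at most $2$,
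\[
X=\Proj R[x_0,x_1,z_1,\dots,z_{r-2}],\qquad \deg x_i=1,\quad\deg z_i=2,\qquad L=\sO(2),
\]
and $\sF$ is induced by $X\map\Proj R$.

\item \emph{Scroll type.} Let $(W,\sN)$ be a polarized normal variety of positive dimension, let $a\ge1$, and let $\sQ$ be one of the bundles $\sO(2)\oplus\sO^{\oplus r-2}$ and $\sO(1)^{\oplus2}\oplus\sO^{\oplus r-3}$ on $\bP^1$. Then
\[
X=\Proj\bigoplus_{k\ge0}H^0\Big(\bP^1\times W,\ S^k\big(\sQ\oplus(\sO(a)\boxtimes\sN)\big)\Big),\qquad L=\sO(1),
\]
and $\sF$ is induced by $X\map W$.

\item \emph{Linear type.} There are a normal projective variety $V$, a foliation $\sC\subsetneq T_V$ of rank $\rho\in\{0,1\}$, a vector bundle $\sE$ of rank $r+1-\rho$ on $V$, and a birational morphism $e:\bP_V(\sE)\to X$ with $e^*L=\sO(1)$. The foliation $\sF$ is induced by the pullback of $\sC$ under $p:\bP_V(\sE)\to V$. Moreover,
\[
K_\sC+c_1(\sE)+\Theta\sim_\bQ(2-\rho)\,c_1(\sN)
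\]
for a saturated subsheaf $\sN\subset\sE$ of rank $1$ and a $\bQ$-divisor $\Theta$ on $V$, such that $p^*\Theta$ and the relative hyperplane $\sigma\sim L-p^*c_1(\sN)$ defined by $\sN$ are $e$-exceptional. (For $\rho=0$ we set $K_\sC=0$.)
\end{enumerate}
\end{thm}

In codimension $1$, the setting of \cite[Theorem 1.3]{AD14}, the statement takes the following form.

\begin{thm}\label{thm:codim1}
Let $\sF$ be a codimension $1$ del Pezzo foliation on a normal projective variety $X$. Up to a quasi-\'etale cover of degree at most $2$, one of the following holds.
\begin{enumerate}
\item $X$ is a normal generalized cone over a normal surface, and $\sF$ is the pullback of a foliation with torsion canonical class on that surface.
\item $\sF$ is of quadric or Veronese type, with $R=\bigoplus_jH^0(W,\lfloor jD\rfloor)$. Here $W$ is a smooth projective curve, and $D$ is a $\bQ$-divisor of positive degree with $2D$ integral. In the quadric case, the section $c\in H^0(W,2D)$ does not vanish at the points where $D$ is not integral.
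\item $\sF$ is of scroll type, and $W$ is a smooth projective curve.
\item $\sF$ is of linear type with $\rho=1$, $\dim V=2$ and $\Theta=0$. The requirement that $\sigma$ be exceptional amounts to $c_2(\sE)=-K_\sC\cdot c_1(\sE)$.
\end{enumerate}
\end{thm}

The curve $W$ can have any genus, and new examples already occur on terminal $\bQ$-factorial Fano varieties of Picard number $1$ (Example~\ref{ex:new}).

The type is governed by the general log leaf (see \ref{say:family}). The next result makes this precise, and confines the need for the linear type to three kinds of leaves. Scrolls and Veronese cones are recalled in \ref{say:scrolls}.

\begin{thm}\label{thm:leaves}
Let $(X,L,\sF)$ be a del Pezzo triple that is not of cone type. Then $\sF$ is algebraically integrable. Its general log leaf $(F,\Delta)$, embedded by $L$, appears in the following table. The last column gives the type of the cover in Theorem~\ref{thm:main}.
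\begin{center}\upshape
\begin{tabular}{llll}
&$F$&$\Delta$&type\\ \hline
(a)&a quadric&an integral hyperplane section&quadric\\
(b)&the Veronese cone&$\{t=0\}$&Veronese\\
(c)&the scroll of $\sQ\oplus\sO(a)$, as in Theorem~\ref{thm:main}(4)&the image of $\bP(\sQ)$&scroll\\
(d)&$\bP^r$&twice a hyperplane&linear, $\rho=0$\\
(e)&the scroll of $\sO(d)\oplus\sO^{\oplus r-1}$, $d\ge2$&twice a ruling&linear, $\rho=1$\\
(f)&the scroll of $\sO(d-1)\oplus\sO(1)\oplus\sO^{\oplus r-2}$, $d\ge2$&a ruling plus the image&linear, $\rho=1$\\
&&of $\bP(\sO(1)\oplus\sO^{\oplus r-2})$&
\end{tabular}
\end{center}
\end{thm}

Log canonical log leaves were listed in \cite[Theorem 2.15]{AD16}; see also \cite{Ara18}. The main task here is to recover $X$ from the leaf. In cases (a)--(c) we obtain its section ring explicitly. In cases (d)--(f) our answer is in terms of vector bundles, and we do not give equations. Example~\ref{ex:linear} shows how large the linear type is.

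The proof in \cite{AD14} applies adjunction theory to $K_X$, which in our setting need not be $\bQ$-Cartier. We work on the family of leaves instead. In cases (a)--(c) we show that $\Delta$ does not move in $X$, and that after a base change the leaves stay irreducible in codimension $1$. We then use jets of local sections of $L$, taken at points common to all leaves, to choose coordinates on all leaves at once.

\medskip

Section~\ref{sec:polarized} collects results on polarized varieties, and Section~\ref{sec:foliations} results on families of leaves. In Section~\ref{sec:examples} we check the five constructions and give examples. In Section~\ref{sec:leaves} we determine the log leaf and settle the case where $\Delta$ is not prime. Section~\ref{sec:prime} treats the remaining case and concludes the proofs.

\medskip

\noindent{\bf Notation and conventions.}
The ground field is $\bC$, and varieties are integral. An open subset is \emph{big} if its complement has codimension at least $2$. A finite cover of normal varieties is \emph{quasi-\'etale} if it is \'etale over a big open subset. Projective bundles parametrize quotients. We use the same letter for $L$ and its pullbacks, and degrees are computed with respect to $L$. The class of a fiber of a morphism to a curve is denoted by $f$.

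We write $S(X,L)=\bigoplus_{k\ge0}H^0(X,kL)$. If $L$ is an ample line bundle, then $\Gm$ acts freely on $\Spec^\times S(X,L)$. Conversely, a base ring with free action on $\Spec^\times$ is the section ring of the ample line bundle $\sO(1)$. The \emph{normal generalized cone} over $(Z,M)$ with vertex $\bP^{s-1}$ is $\Proj S(Z,M)[x_1,\dots,x_s]$, with $\deg x_i=1$, polarized by $\sO(1)$.

\section{Varieties of minimal degree, adjunction and two positivity results}\label{sec:polarized}

\subsection{Varieties of minimal degree}

\begin{say}\label{say:scrolls}
Let $\sV=\bigoplus_{i=1}^r\sO(a_i)$ be a bundle on $\bP^1$, with $a_1\ge\dots\ge a_r\ge0$ and $d=\sum a_i>0$. The \emph{scroll of $\sV$} is the image $F$ of $\tilde F=\bP(\sV)$ under $|\sO(1)|$. Its \emph{rulings} are the images of the fibers. The morphism $\tilde F\to F$ contracts no divisor if $a_2>0$, and contracts exactly one, a relative hyperplane, if $a_2=0$. Quadrics of rank $3$ or $4$ are scrolls.

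The \emph{Veronese cone} of dimension $r\ge2$ is $\bP(1,1,1,2,\dots,2)$, polarized by $\sO(2)$. We denote its coordinates by $x_0,x_1,t,z_1,\dots,z_{r-2}$.
\end{say}

\begin{thm}\label{thm:fujita}
Let $L$ be an ample line bundle on a projective variety $F$ of dimension $r$, and set $d=L^r$.
\begin{enumerate}
\item \textup{(\cite[\S\S4--5]{Fuj90})} We have $h^0(F,L)\le d+r$. If equality holds, then $L$ is very ample, and $F$ is $\bP^r$, a quadric, a scroll or the Veronese cone. We then say that $F$ has \emph{minimal degree}.
\item \textup{(\cite{Hor10}; see also \cite{And13})} Suppose that $F$ is normal. Then $(K_F+(r-1)L)\cdot L^{r-1}\ge-2$. If equality holds, then $F$ has minimal degree.
\end{enumerate}
\end{thm}

The following consequence is essentially contained in \cite{Hor14}.

\begin{lemma}\label{lem:hilbert}
Let $(F,L)$ be a polarized normal variety of dimension $s\ge1$ and degree $d$, with a rationally connected resolution $F'$. Suppose that $H^0(F',K_{F'}+tL)=0$ for $1\le t\le m$. Then $m\le s$. If $m\ge s-1$, then $(K_F+(s-1)L)\cdot L^{s-1}=-2$, so $F$ has minimal degree. If $m=s$, then $d=1$.
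\end{lemma}

\begin{proof}
By Kawamata--Viehweg vanishing, the degree $s$ polynomial $P(t)=\chi(K_{F'}+tL)$ vanishes at $1,\dots,m$. Also $P(0)=(-1)^s$. So $m\le s$, and if $m\ge s-1$, then
\[
P(t)=\tfrac1{s!}\,(dt-s)(t-1)\cdots(t-s+1).
\]
By Riemann--Roch, the coefficient of $t^{s-1}$ gives the stated intersection number. Finally, $P(s)=d-1$.
\end{proof}

\begin{lemma}\label{lem:divisors}
Let $F$ be a variety of minimal degree $d$ and dimension $r\ge2$. Let $\Delta\subset F$ be a prime divisor of degree $\delta\in\{1,2\}$, with $\delta<d$. Then one of the following holds.
\begin{enumerate}
\item $F$ is the Veronese cone, $\delta=2$, and $\Delta=\{t=0\}$ in suitable coordinates.
\item $F$ is a scroll and $\Delta$ is a ruling.
\item $F$ is the scroll of $\sQ\oplus\sO(d-\delta)$, with $\sQ$ nef of degree $\delta$, and $\Delta$ is the image of $\bP(\sQ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
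On a quadric of rank at least $5$ all divisors have even degree. The class group of the Veronese cone is generated by $\{t=0\}$, which has degree $2$. So we may assume that $F$ is the scroll of $\sV$ and that $\Delta$ is not a ruling. The strict transform of $\Delta$ has class $kL+(\delta-kd)f$ with $k\ge1$.

If $k\ge2$, its equation is not divisible by the fiber coordinate attached to $\sO(a_1)$, and so $ka_2+\delta-kd\ge0$. This gives $d\le2(d-a_2)\le\delta$, a contradiction. Thus $k=1$, and the strict transform is $\bP(\sQ)$ for a quotient bundle $\sQ=\sV/\sO(d-\delta)$. It is nef of degree $\delta$. Since $d-2\delta\ge-1$, we have $\mathrm{Ext}^1(\sQ,\sO(d-\delta))=0$.
\end{proof}

\begin{defn}\label{def:model}
A \emph{model pair} is a pair $(F,\Delta)$ as in Lemma~\ref{lem:divisors}(1), or as in Lemma~\ref{lem:divisors}(3) with $\delta=2$. The group $\Gm$ acts on $(F,L)$ by scaling $t$, respectively the summand $\sO(d-2)$. This gives a bigrading $A=S(F,L)=\bigoplus A_{k,j}$, where $j$ is the order of vanishing along $\Delta$. We have
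\begin{equation}\label{eq:dims}
A_{1,0}\simeq H^0(\Delta,L),\qquad\dim A_{1,1}\ge2,\qquad\dim A_{1,2}\le1,\qquad A_{1,j}=0\ \text{ for }j\ge3.
\end{equation}
A general point of $\Delta$ has an invariant neighborhood of the form $\Delta^\circ\times\bA^1$, on which $L$ is equivariantly the pullback of $L|_{\Delta^\circ}$. We also write $t$ for the coordinate on this $\bA^1$.
\end{defn}

\begin{lemma}\label{lem:group}
Let $(F,\Delta)$ be a model pair, and let $\hat G\subset\mathrm{GL}(H^0(F,L))$ be the group preserving $F$ and $\Delta$. Let $G$ be the kernel of the restriction map from $\hat G$ to the group $\Aut(\Delta,L)$ of linear automorphisms of the affine cone over $\Delta$.
\begin{enumerate}
\item The image of $\hat G$ has finite index in $\Aut(\Delta,L)$.
\item $G=G_u\rtimes\Gm$, where $G_u$ is unipotent with Lie algebra $\fg_1\oplus\fg_2$, and $\fg_j$ consists of derivations of $A$ of bidegree $(0,j)$.
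\item An element of $\fg_j$ that kills $A_{1,0}$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the Veronese case, graded automorphisms of $\bC[x,z]$ extend to $\bC[x,t,z]$. In the scroll case, the quadric $\Delta$ has at most two families of rulings. An automorphism preserving them is an automorphism of $\sQ$ covering one of $\bP^1$, and so it extends to $\sQ\oplus\sO(d-2)$.

(2) The variety $F$ is smooth along the smooth locus of the normal variety $\Delta$. An element of $G$ acts there on the conormal bundle of $\Delta$ by a unit, hence by a constant $\lambda$. It preserves the filtration of $H^0(F,L)$ by order of vanishing along $\Delta$, and acts on the $j$-th graded piece by $\lambda^j$. So $\lambda:G\to\Gm$ is split, with unipotent kernel. The weights are at most $2$ by \eqref{eq:dims}.

(3) The subring generated by $A_{1,0}$ has dimension $\dim A-1$. It is killed by the derivation $\theta$ that multiplies $A_{k,j}$ by $j$. So if $\xi\in\fg_j$ kills $A_{1,0}$, then $\xi=h\theta$ with $h\in\mathrm{Frac}(A)$. If $h\ne0$, then $\xi:A_{1,1}\to A_{1,1+j}$ is injective, contrary to \eqref{eq:dims}.
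\end{proof}

\subsection{Adjunction}

\begin{say}[{See \cite[\S4.1]{Kol13}}]\label{say:diff}
Let $\Sigma$ be a prime divisor on a normal variety $U$, with normalization $\Sigma^\nu$. Let $D$ be an effective $\bQ$-divisor not containing $\Sigma$, such that $K_U+\Sigma+D$ is $\bQ$-Cartier. Then $(K_U+\Sigma+D)|_{\Sigma^\nu}\sim_\bQ K_{\Sigma^\nu}+\Diff$, where the \emph{different} $\Diff$ is effective. For a prime divisor $P\subset\Sigma$ the following hold.
\begin{enumerate}
\item If $P$ lies on $\lfloor D\rfloor$, then some divisor above $P$ has coefficient at least $1$ in $\Diff$.
\item If no divisor above $P$ appears in $\Diff$, then $U$ and $\Sigma$ are smooth at the generic point of $P$, and $P\not\subset\Supp D$.
\end{enumerate}
\end{say}

\begin{lemma}\label{lem:component}
Let $\pi:U\to C$ be a morphism from a normal projective variety onto a smooth curve, with reduced connected fibers of dimension $r$. Let $L$ be a $\pi$-ample line bundle, and $B$ an effective $\bQ$-divisor with $K_{U/C}+B\sim_\bQ-(r-1)L$. Let $F_1\not\subset\Supp B$ be a component of a fiber $F_w$. Then the prime divisors of $F_1$ that lie on $\lfloor B\rfloor$ or on another component of $F_w$ have total degree at most $2$. If $F_w$ is reducible, at least one of them lies on another component.
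\end{lemma}

\begin{proof}
Restrict $K_U+F_w+B$ to $F_1^\nu$. We get $K_{F_1^\nu}+\Diff\equiv-(r-1)L$, so $\Diff$ has degree at most $2$ by Theorem~\ref{thm:fujita}(2). Now apply \ref{say:diff}(1). For the last claim, cut $U$ by $r-1$ general very ample divisors. The resulting surface has connected fibers over $C$, so $F_w$ is connected in codimension $1$.
\end{proof}

\subsection{Two positivity results}

The first is a standard form of the positivity of direct images.

\begin{lemma}\label{lem:KV}
Let $g:Y\to C$ be a morphism from a projective manifold onto a smooth curve, and $M$ a nef and big line bundle on $Y$. If a line bundle $\sA$ admits a nonzero map $g_*(\omega_{Y/C}\otimes M)\to\sA$, then $\deg\sA>0$.
\end{lemma}

\begin{proof}
By Serre duality, $H^1(C,g_*(\omega_Y\otimes M)\otimes\sA^{-1})\neq0$. This group injects into $H^1(Y,\omega_Y\otimes M\otimes g^*\sA^{-1})$. If $\deg\sA\le0$, the latter is zero by Kawamata--Viehweg vanishing.
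\end{proof}

The second is a numerical variant of the characterizations of cones in \cite[Theorem 1.2]{AD14} and \cite{Hor14}.

\begin{prop}\label{prop:cone}
Let $\sE$ be a vector bundle of rank $r\ge2$ on a projective manifold $V$ of positive dimension, with projection $p:\bP(\sE)\to V$. Let $e:\bP(\sE)\to X$ be a birational morphism onto a normal variety, with $\sO(1)=e^*L$ for an ample line bundle $L$. Suppose that $L-p^*c_1(\sE)$ is pseudo-effective. Then $(X,L)$ is a normal generalized cone with vertex $\bP^{r-2}$ over some $(Z,M)$. Moreover, there is a birational morphism $V\to Z$ compatible with the projections.
\end{prop}

\begin{proof}
The bundle $\sE$ is nef. Let $C\subset V$ be a very general complete intersection curve of high degree. Then $L$ is big on $p^{-1}(C)$, so $\deg\sE|_C>0$. The class $L-(\deg\sE|_C)f$ is pseudo-effective on $p^{-1}(C)$, so $\mu_{\max}(\sE|_C)\ge\deg\sE|_C$. Let $\sN\subset\sE$ be the maximal destabilizing subsheaf, and $k$ its rank. By \cite{MR82} and nefness,
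\[
k\deg\sE|_C\le\deg\sN|_C\le\deg\sE|_C.
\]
So $\sN$ is a line bundle, and $\det\sE\otimes\sN^{-1}$ has degree $0$ on $C$. This last bundle is pseudo-effective, because it receives a nonzero map from $\wedge^{r-1}\sE$. Hence it is numerically trivial. Since $\sE^*\otimes\det\sE\simeq\wedge^{r-1}\sE$, the bundle $\sE^*\otimes\sN$ is nef. A nonzero section of the dual of a nef bundle vanishes nowhere \cite[Proposition 1.16]{DPS94}. Thus $\sQ=\sE/\sN$ is a vector bundle with $c_1(\sQ)\equiv0$.

For every curve $\Gamma\subset V$ we have $L^{r-1}\cdot\bP(\sQ|_\Gamma)=0$. So all the fibers $\bP(\sQ_v)$ have the same image $Y$ in $X$. Each of them has degree $1$, and is therefore the normalization of $Y$. The induced morphism $\bP(\sQ)\to Y^\nu=\bP^{r-2}$ shows that $\sQ\simeq\sO_V^{\oplus r-1}$.

Let $y\in\bP^{r-2}$. The section $V\times\{y\}\subset\bP(\sQ)$ is mapped to a point of $X$. Let $\phi$ be a local generator of $L$ at that point. The bundle of relative $1$-jets of $\sO(1)$ is $p^*\sE$. So the relative $1$-jet of $e^*\phi$ along $V\times\{y\}$ is a global section of $\sE$, whose image in $H^0(\sQ)$ is a linear form not vanishing at $y$. As $y$ is arbitrary, $H^0(\sE)\to H^0(\sQ)$ is surjective, and $\sE\simeq\sN\oplus\sO_V^{\oplus r-1}$.

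Let $V\to Z\to X$ be the Stein factorization of the restriction of $e$ to the section $\bP(\sN)$, and put $M=L|_Z$. Then $S(X,L)=\bigoplus H^0(V,S^k\sE)=S(Z,M)[x_1,\dots,x_{r-1}]$. Comparing dimensions, $V\to Z$ is birational.
\end{proof}

\section{Foliations}\label{sec:foliations}

A foliation is a saturated subsheaf $\sF\subsetneq T_X$ closed under the Lie bracket, and $\sO_X(-K_\sF)\simeq\det\sF$. We use the ramification formula \cite[Lemma 3.4]{Dru21}: under a finite cover, a divisor with ramification index $k$ contributes $k-1$ to the canonical class of the foliation if it is not invariant, and contributes nothing if it is invariant.

\subsection{Families of leaves}

\begin{say}\label{say:family}
Let $\sF$ be an algebraically integrable foliation on a normal projective variety $X$. A \emph{family of leaves} consists of normal projective varieties $U$ and $W$, an equidimensional morphism $\pi:U\to W$ with connected fibers, and a birational morphism $e:U\to X$. We require that $(\pi,e)$ be finite and that $\pi$ induce the foliation $\sF_U=e^{-1}\sF$. One is obtained by normalizing the universal cycle over the closure of the set of general leaves in $\Chow(X)$ \cite[\S3.2]{AD14}. A prime divisor of $U$ is \emph{horizontal} if it dominates $W$, and \emph{vertical} otherwise. The vertical ones are the invariant ones.

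If $K_\sF$ is $\bQ$-Cartier, define an $e$-exceptional $\bQ$-divisor $B$ by $K_{\sF_U}+B=e^*K_\sF$. The \emph{general log leaf} is $(F,\Delta)$, where $F$ is a general fiber of $\pi$ and $\Delta=B|_F$.

Put $\kk=\bC(W)$, and let $\kk'/\kk$ be a finite extension. Let $W'$ be the normalization of $W$ in $\kk'$. Let $U'$ and $X'$ be the normalizations of $U$ and $X$ in $\bC(X)\otimes_\kk\kk'$. Then $U'\to W'$ is a family of leaves for the induced foliation $\sF'$ on $X'$. The cover $X'\to X$ ramifies only along invariant divisors. So $K_{\sF'}$ is the pullback of $K_\sF$, and the general log leaf does not change. By Abhyankar's lemma, once $\kk'$ is large enough, the fibers of $U'\to W'$ are reduced over a big open subset. In that case $K_{\sF_{U'}}=K_{U'/W'}$.
\end{say}

The effectivity of $B$ is known \cite[Remark 3.12]{AD14}. We also need a lower bound for its horizontal coefficients; see \cite[\S4]{Dru21} for related statements.

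\begin{lemma}\label{lem:coeff}
The divisor $B$ is effective, and every horizontal $e$-exceptional prime divisor has coefficient at least $1$ in $B$.
\end{lemma}

\begin{proof}
Let $E$ be an exceptional prime divisor, with coefficient $b$. The question is local on $X$. Pass to a local index one cover of $K_\sF$, and let $k$ be the ramification index above $E$. By the ramification formula, $b-1$ is multiplied by $k$ if $E$ is horizontal, and $b$ is multiplied by $k$ if $E$ is vertical. So we may assume that $X$ is affine and that $\det\sF$ is generated by an $r$-vector field $v$. Then $b$ is the order along $E$ of $v$, viewed as a rational section of $\det\sF_U$. By normality, $v(dh_1\wedge\dots\wedge dh_r)\in\sO(X)$ for all $h_i\in\sO(X)$.

Suppose that $E$ is vertical. As $e$ is finite on the fibers of $\pi$, we can choose the $h_i$ so that $(\pi,h):U\to W\times\bA^r$ is quasi-finite at the generic point of $E$. By the ramification formula, $dh_1\wedge\dots\wedge dh_r$ generates $\sO(K_{\sF_U})$ at that point. So $b\ge0$.

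Suppose that $E$ is horizontal, with local equation $t$. Choose $h_1,\dots,h_{r-1}\in\sO(X)$ so that $E\to W\times\bA^{r-1}$ is generically finite. Then $dh_1\wedge\dots\wedge dh_{r-1}\wedge dt$ generates $\sO(K_{\sF_U})$ at the generic point of $E$. So $b$ is the order of $\partial t$, where
\[
\partial=v(dh_1\wedge\dots\wedge dh_{r-1}\wedge d(\cdot))
\]
is a derivation of $\sO_X$. As $\partial$ kills $\kk$, it preserves the image of $\sO_W\otimes\sO_X$ in $\sO_U$. By Seidenberg's theorem \cite{Sei66}, it preserves the normalization $\sO_U$ of this image. The local flows of $\partial$ on $U$ and on $X$ commute with $e$, so they preserve the exceptional locus. Hence $\partial t\in(t)$, and $b\ge1$.
\end{proof}

The next inequality is of the kind proved in \cite{Hor14}. Its proof uses the graph construction of \cite{BM16}, and does not require $K_\sH$ to be $\bQ$-Cartier.

\begin{lemma}\label{lem:slope}
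Let $\sH$ be an algebraically integrable foliation on a polarized normal variety $(X,L)$ of dimension $n$. Let $F'$ be a resolution of the closure of a general leaf. If $H^0(F',K_{F'}+tL)\ne0$ for an integer $t\ge1$, then $-K_\sH\cdot L^{n-1}<tL^n$.
\end{lemma}

\begin{proof}
Let $s$ be the rank of $\sH$. Let $C$ be a general complete intersection curve for a large multiple of $L$. Both $X$ and $\sH$ are regular along $C$. Consider on $C\times X$ the foliation given by $\sH$ on each slice $\{c\}\times X$. The diagonal copy of $C$ is nowhere tangent to it. The local leaves through this curve sweep out a germ $\Lambda$ of dimension $s+1$, smooth over $C$, in which the curve has normal bundle $\sH|_C$.

As $\sH$ is algebraically integrable, the Zariski closure of $\Lambda$ has dimension $s+1$, and $\Lambda$ lifts to an open subset of its normalization. Resolving the singularities away from $\Lambda$, we obtain $g:Y\to C$ with a section $C_0$ such that $\omega_{Y/C}|_{C_0}\simeq\det\sH^*|_C$. The morphism $Y\to X$ is generically finite onto its image, so $L$ is nef and big on $Y$.

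The curve $C$ passes through a general point of $X$. At such a point, the sections of $K_{F'}+tL$ on the corresponding leaf do not all vanish. So the evaluation map $g_*\omega_{Y/C}(tL)\to\omega_{Y/C}(tL)|_{C_0}$ is nonzero. Lemma~\ref{lem:KV} gives $(K_\sH+tL)\cdot C>0$.
\end{proof}

\subsection{Subfoliations with linear leaves}

We use the following criterion \cite[Proposition 4.10]{AD14}.

\begin{prop}\label{prop:bundle}
Let $p:U\to V$ be an equidimensional projective morphism of normal varieties, and $L$ a $p$-ample line bundle. If the general polarized fiber is $(\bP^k,\sO(1))$, then $p_*L$ is a vector bundle and $(U,L)\simeq(\bP_V(p_*L),\sO(1))$.
\end{prop}

\begin{say}\label{say:linear}
Let $(X,L,\sF)$ be a del Pezzo triple. Let $\sH\subset\sF$ be an algebraically integrable subfoliation whose general leaf closure has polarized normalization $(\bP^{r-1},\sO(1))$. By Proposition~\ref{prop:bundle}, the family of leaves of $\sH$ obtained from $\Chow(X)$ is a projective bundle $p:\bP_V(\sE)\to V$, with $\sO(1)=L$. Since $[\sH,\sF]\subset\sF$, the foliation $\sF$ is the pullback of a foliation by curves $\sC$ on $V$. Its canonical class on $\bP_V(\sE)$ is $-rL+p^*(c_1(\sE)+K_\sC)$. Subtracting this from the pullback of $K_\sF$, we obtain an exceptional $\bQ$-divisor
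\begin{equation}\label{eq:D}
D\sim_\bQ L-p^*\big(c_1(\sE)+K_\sC\big).
\end{equation}
All of this remains valid when $V$ is replaced by a resolution.

Suppose that $D$ restricts to a single hyperplane, with coefficient $1$, on a general fiber of $p$. Then $D=\sigma+p^*\Theta$, where $\sigma$ is defined by a saturated subsheaf $\sN\subset\sE$ of rank $1$. So \eqref{eq:D} says that $(X,L,\sF)$ is of linear type with $\rho=1$.
\end{say}

\begin{lemma}\label{lem:criterion}
In the setting of \ref{say:linear}, replace $V$ by a resolution. Suppose that $K_\sC+T$ is pseudo-effective for some divisor $T$ such that $p^*T$ is exceptional over $X$. Then $(X,L,\sF)$ is of cone type.
\end{lemma}

\begin{proof}
For rational $\varepsilon>0$, choose an effective $D_\varepsilon\sim_\bQ p^*(K_\sC+T)+\varepsilon L$. Then
\[
D_\varepsilon+D-p^*T\sim_\bQ(1+\varepsilon)L-p^*c_1(\sE).
\]
This divisor has effective pushforward to $X$, and its negative is nef over $X$. So it is effective, by the negativity lemma \cite[Lemma 3.39]{KM98}. Thus $L-p^*c_1(\sE)$ is pseudo-effective, and $X$ is a cone over $(Z,M)$ by Proposition~\ref{prop:cone}. Let $\sG$ be the foliation induced by $\sC$ on $Z$. Away from the vertex, $K_\sF+(r-1)L$ is the pullback of $K_\sG$. Restricting to the section $\{x_1=\dots=x_{r-1}=0\}\simeq Z$ gives $K_\sG\sim_\bQ0$.
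\end{proof}

\section{Examples of del Pezzo foliations}\label{sec:examples}

\begin{prop}\label{prop:converse}
Each of the five constructions in Theorem~\ref{thm:main} yields a del Pezzo triple.
\end{prop}

\begin{proof}
For the linear type, the canonical class of the foliation on $\bP_V(\sE)$ is
\[
-(r+1-\rho)L+p^*\big(c_1(\sE)+K_\sC\big)\sim_\bQ-(r-1)L-(2-\rho)\sigma-p^*\Theta.
\]
Pushing forward to $X$ gives the claim.

The same computation, with $\rho=1$ and $\Theta=0$, covers two other types. For the cone type take $V=Z$ and $M\subset\sE=M\oplus\sO^{\oplus r-1}$. For the scroll type take $V=\bP^1\times W$, $\sC=T_{V/W}$, and $\sO(a)\boxtimes\sN\subset\sE=\sQ\oplus(\sO(a)\boxtimes\sN)$. Here $\sO(1)$ is big and $\sO(k)$ is globally generated for all $k\gg0$, so $\sO(1)$ descends to an ample line bundle on $X$. The divisor $\sigma=\bP(\sQ)\times W$ is contracted along $W$.

For the quadric type, let $S=R[x]/(\Phi)$ be the given ring. It is flat over $R$ with normal integral fibers, so it is a normal domain. The action of $\Gm$ on $\Spec^\times S$ is free. Contracting $\partial_{x_0}\wedge\dots\wedge\partial_{x_r}$ with $d\Phi$ gives an $r$-vector field of weight $-(r-1)$. As $q$ has rank at least $3$, it generates the determinant of the relative tangent sheaf of $\Spec S\to\Spec R$ on a big open subset. The preimage of $\Spec^\times R$ is big, and there the $\Gm$-orbits are not tangent to the fibers. So on a big open subset the relative tangent sheaf is the pullback of $\sF$. Hence $\det\sF\simeq\sO(r-1)$.

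For the Veronese type, the stabilizers on $\Spec^\times R[x,z]$ have order at most $2$, so $\sO(2)$ is an ample line bundle. They are trivial outside the codimension $2$ subset $\{x_0=x_1=0\}$. The same argument applies to $\partial_{x_0}\wedge\partial_{x_1}\wedge\partial_{z_1}\wedge\dots\wedge\partial_{z_{r-2}}$, which has weight $-2(r-1)$.
\end{proof}

\begin{rem}\label{rem:index}
If a del Pezzo triple has $i_\sF>r-1$, then $L\sim_\bQ mH$ for a Cartier divisor $H$ and an integer $m\ge2$. The bound $i_\sF\le r$ of \cite{Hor14} then gives $i_\sF=r=2$. In all other cases $\sF$ is a del Pezzo foliation.
\end{rem}

\begin{exmp}
The quadric type with $R$ a standard graded polynomial ring gives linear projections of quadrics. With $R=\bC[t_1,\dots,t_m,c]$ and $\deg c=2$, it gives foliations of degree $1$ on $\bP^{r+m}$. The scroll type with $(W,\sN)=(\bP^1,\sO(1))$ and $\sQ$ ample gives cases (2a) and (2b) of \cite[Theorem 1.3]{AD14}.
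\end{exmp}

\begin{exmp}\label{ex:new}
The Veronese type with $R=\bC[t,y]$, $\deg t=1$ and $\deg y=2$, gives the pencil $\langle t^2,y\rangle$ on $\bP(1,1,1,2,\dots,2)$. This is a codimension $1$ del Pezzo foliation on a terminal $\bQ$-factorial Fano variety of Picard number $1$, in any dimension $n\ge3$. Its leaves are Veronese cones.

For a series of linear type, take a pencil of lines $\sC$ on $V=\bP^2$, and $\sN=\sO(a)\subset\sE=\sO(a)\oplus T_{\bP^2}(-1)$ with $a\ge1$. This gives the pencil $\langle u_0,u_1\rangle$ on the klt fourfold
\[
\{u_0x_0+u_1x_1+u_2x_2=0\}\subset\bP(1,1,1,a,a,a).
\]
\end{exmp}

\begin{exmp}\label{ex:linear}
Let $V$ be the normalization of any subvariety of dimension greater than $m+1-r$ of the Grassmannian of $(r-1)$-planes in $\bP^m$. Let $\sQ$ be the universal quotient bundle, of rank $r$. Take $\sN=\det\sQ$ and $\sE=\sN\oplus\sQ$. The divisor $\sigma=\bP(\sQ)$ maps to $\bP^m$, so it is contracted. We get a del Pezzo triple of linear type, with $\rho=0$ and $\Theta=0$, whose leaves are parametrized by $V$.
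\end{exmp}

\begin{exmp}[The cover is needed]\label{ex:cover}
Let $W'\to W$ be a connected \'etale double cover of smooth projective curves. Let $\sN$ be ample on $W$, and let $0\neq c\in H^0(W,\sN^{2})$. Put $R=S(W',\sN)$ and
\[
X'=\Proj R[x]/(x_0^2+\dots+x_r^2+c),\qquad r\ge3.
\]
Let $\tau$ act by the covering involution on $R$ and by $x_0\mapsto-x_0$. Its fixed locus in $X'$ is $\{R_{>0}=0,\ x_0=0\}$. This has codimension $3$, and $\tau$ acts trivially on $L$ along it. So $X=X'/\tau$ carries a del Pezzo triple. Its general log leaf is a smooth quadric with a smooth hyperplane section $\Delta$, and $\Delta\to X$ has degree $2$ onto its image.

A smooth quadric of dimension $r\ge3$ contains no $(r-1)$-plane. So among the five types only the quadric type has such leaves, and there $\Delta$ embeds in the ambient variety. Hence $X$ itself is of none of the five types.
\end{exmp}

\section{The general leaf of a del Pezzo foliation}\label{sec:leaves}

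From now on, $(X,L,\sF)$ is a del Pezzo triple of rank $r$ and dimension $n$ that is not of cone type.

\begin{prop}\label{prop:leaf}
The foliation $\sF$ is algebraically integrable. Its general log leaf $(F,\Delta)$ has $F$ of minimal degree. Either $\Delta$ is a prime divisor of degree $2$, or $\Delta=P_1+P_2$ with $P_1$ and $P_2$ prime of degree $1$, possibly equal.
\end{prop}

\begin{proof}
By \cite[Proposition 7.5]{AD13} (see \cite[Lemma 4.7]{AD14}), there is an algebraically integrable subfoliation $\sH\subseteq\sF$, with rationally connected general leaf, such that
\[
-K_\sH\cdot L^{n-1}\ge-K_\sF\cdot L^{n-1}=(r-1)L^n.
\]
By Lemma~\ref{lem:slope}, its general leaf satisfies the hypotheses of Lemma~\ref{lem:hilbert} with $m=r-1$.

Suppose that $\sH\neq\sF$. Then $\sH$ has rank $r-1$ and leaves of degree $1$, and we are in the setting of \ref{say:linear}. Take $V$ smooth. By Lemma~\ref{lem:criterion}, $K_\sC$ is not pseudo-effective. By \cite{BDPP13} and \cite[Theorem 1.1]{CP19}, the general leaf of $\sC$ is then a rational curve. So $\sF$ is algebraically integrable with rational general leaf.

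In all cases we may therefore take $\sH=\sF$. By Lemma~\ref{lem:hilbert}, $F$ has minimal degree, and $K_F+\Delta\sim_\bQ-(r-1)L$ gives $\deg\Delta=2$. By Lemma~\ref{lem:coeff}, all the coefficients of $\Delta$ are at least $1$.
\end{proof}

\begin{say}[Restriction to curves]\label{say:curves}
We keep the notation of \ref{say:family}. Let $\kk_1/\kk$ be an extension of degree at most $2$, to be specified later, and let $X_1\to X$ be the corresponding cover. Choose a Galois extension $\kk'/\kk$ containing $\kk_1$, such that $\pi:U'\to W'$ has reduced fibers over a big open subset. Write $F_w=\pi^{-1}(w)$, and let $B'$ be the divisor of \ref{say:family} on $U'$.

Let $C\subset W'$ be a general complete intersection curve. Its preimage $U_C$ is normal, with reduced fibers over $C$. The restriction $B_C$ of $B'$ is effective, and $K_{U_C/C}+B_C\sim_\bQ-(r-1)L$. Let $\Sigma$ be a horizontal component of $B_C$ with coefficient $1$. Then
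\begin{equation}\label{eq:adj}
K_{\Sigma^\nu/C}+\Diff\sim_\bQ-(r-1)L.
\end{equation}
We record two observations.
\begin{enumerate}
\item Suppose that $\Sigma^\nu\to C$ has integral fibers and that $\Diff$ has no vertical component. Let $w\in C$. By \ref{say:diff}(2), both $\Sigma$ and $U_C$ are smooth over $C$ at the generic point of $\Sigma\cap F_w$, and no other component of $B_C$ passes through that point.
\item Suppose that $X_1\to X$ is not quasi-\'etale. Then there are $w\in C$ and $\gamma\in\mathrm{Gal}(\kk'/\kk)$, nontrivial on $\kk_1$, such that $\gamma$ fixes a component of $F_w$ pointwise. To see this, take a divisor of $U'$ above a ramification divisor of $X_1\to X$. It is vertical, its inertia group surjects onto $\mathrm{Gal}(\kk_1/\kk)$, and $C$ meets its image at a general point.
\end{enumerate}
\end{say}

\begin{prop}\label{prop:reducible}
Suppose that $\Delta=P_1+P_2$. Then $(F,\Delta)$ is as in (d), (e) or (f) of Theorem~\ref{thm:leaves}, and a quasi-\'etale cover of $X$ of degree at most $2$ is of the indicated linear type.
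\end{prop}

\begin{proof}
\emph{Step 1: the list.} Let $d=\deg F$. If $d\ge2$, then $F$ is a scroll by Lemma~\ref{lem:divisors}. Write the pullback of $K_F+\Delta$ to $\tilde F$ as $K_{\tilde F}+\tilde\Delta$. Then $\tilde\Delta$ has degree $1$ on the fibers of $\tilde F\to\bP^1$. If $\tilde F\to F$ contracts no divisor, exactly one of the $P_i$ is a ruling, and we are in case (f) by Lemma~\ref{lem:divisors}(3). Otherwise $F$ is the scroll of $\sO(d)\oplus\sO^{\oplus r-1}$, and both $P_i$ are rulings by the same lemma. The latter description also holds when $d=1$ and $P_1\ne P_2$, if we take as rulings the hyperplanes containing $P_1\cap P_2$.

So, apart from (d), (e) and (f), there is only the case of two distinct rulings of the scroll of $\sO(d)\oplus\sO^{\oplus r-1}$, with $d\ge1$. Let us exclude it. The family of rulings is determined by $(F,\Delta)$, so it defines a subfoliation $\sH$ as in \ref{say:linear}. Choose $V$ smooth and such that $V\to W$ is a morphism. Its general fiber is the line $\bP^1$ of rulings. Let $T\subset V$ be the horizontal divisor marking $P_1$ and $P_2$. Then $p^*T$ is exceptional over $X$, because $B$ is.

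Let $u$ be a coordinate on the geometric generic fiber of $V\to W$, with zero and pole along $T$. The quadratic differential $(du/u)^{2}$ does not depend on the choice of $u$. So it is a rational section of $2(K_\sC+T)$, regular along horizontal divisors. It is also regular along vertical divisors. Indeed, this can be checked after extending $\kk$, and $du/u$ has at most logarithmic poles along these divisors, to which $\sC$ is tangent. By Lemma~\ref{lem:criterion}, $X$ is of cone type, contrary to our assumption.

\smallskip
\emph{Step 2: the linear structure.} In case (d), $U=\bP_W(\sE)$ by Proposition~\ref{prop:bundle}, and $B=2\sigma+\pi^*\Theta$ for a relative hyperplane $\sigma$. Since $B\sim_\bQ2L-\pi^*c_1(\sE)$, this is the linear type with $\rho=0$.

In case (e), the family of rulings is canonical. In case (f), say with $P_2$ a ruling, it is the pencil $|P_2|$, which is defined over $\kk$ as soon as $P_2$ is. In these situations we get a subfoliation $\sH$ as in \ref{say:linear}. Over a general point of $W$, the divisor $D$ of \eqref{eq:D} restricts to $\tilde\Delta$. By Step 1, $\tilde\Delta$ has a single component dominating $\bP^1$, which is a relative hyperplane with coefficient $1$. So we get the linear type with $\rho=1$.

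\smallskip
\emph{Step 3: conjugate components.} It remains to consider case (f) when $P_1$ and $P_2$ are conjugate over $\kk$. Then $P_1$ moves in a pencil, which forces $d=2$. Let $\kk_1$ be the field of definition of $P_1$. By Step 2, it suffices to prove that $X_1\to X$ is quasi-\'etale.

Let $\Sigma_1$ and $\Sigma_2$ be the horizontal components of $B_C$. By Proposition~\ref{prop:bundle}, $\Sigma_1^\nu=\bP_C(\sE_1)$ with $\sE_1$ nef of rank $r$. By \eqref{eq:adj}, $\Diff\equiv L-(\deg\sE_1)f$. By \ref{say:diff}(1), the horizontal part of $\Diff$ is the relative hyperplane $\bP(\sQ_1)$ coming from $P_1\cap P_2$, where $\sQ_1$ is a quotient bundle of $\sE_1$. The vertical part then has class $-(\deg\sQ_1)f$. As $\sQ_1$ is nef, this part is zero. So \ref{say:curves}(1) applies to $\Sigma_1$, and likewise to $\Sigma_2$.

Suppose that there are $\gamma$ and $w$ as in \ref{say:curves}(2), and let $F_0$ be the component of $F_w$ fixed by $\gamma$. By \ref{say:curves}(1), the divisors $\Sigma_i\cap F_w$ are distinct, and each lies on a unique component $F_i\not\subset\Supp B_C$ of $F_w$. They are exchanged by $\gamma$, so $F_0\ne F_1,F_2$. As $F_w$ has degree $2$, we get $F_1=F_2$. Then $F_1$ contains both divisors $\Sigma_i\cap F_w$, and a third divisor lying on $F_0$. This contradicts Lemma~\ref{lem:component}.
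\end{proof}

\section{Del Pezzo foliations with prime boundary}\label{sec:prime}

We now suppose that $\Delta$ is a prime divisor of degree $2$. It is then a quadric of rank at least $3$ in $\bP^r$. In particular it has canonical singularities, and $K_\Delta\sim-(r-1)L$. We keep the notation of \ref{say:curves}, put $d=\deg F$, and write $e$ also for the morphism $U'\to X$.

\subsection{The boundary does not move}

The fact that the leaves share the image of $\Delta$ should be compared with the common log canonical center of \cite[Proposition 3.14]{AD16}.

\begin{lemma}\label{lem:constant}
Let $\Delta_\kk$ be the generic fiber of $B\to W$. There are a quadric $\Delta_0\subset\bP^r$, a finite morphism $\Delta_0\to X$ with $L|_{\Delta_0}=\sO(1)$, and an extension $\kk_1/\kk$ of degree at most $2$, such that
\[
\Delta_\kk\otimes\kk_1\simeq\Delta_0\times\Spec\kk_1\qquad\text{over }X\times\Spec\kk_1.
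\]
If $\kk_1\ne\kk$, the Galois involution acts on the factor $\Delta_0$ by a nontrivial involution.
\end{lemma}

\begin{proof}
Apply \ref{say:curves}, at first with the trivial extension in place of $\kk_1$. Let $\Sigma$ be the horizontal part of $B_C$, and let $g:\tilde\Sigma\to C$ be a resolution of it. Then $\sA=g_*\omega_{\tilde\Sigma/C}((r-1)L)$ is a line bundle. The divisor $K_{\Sigma^\nu/C}+(r-1)L$ is linearly equivalent to the pullback of $\sA$ plus an effective divisor. So $\deg\sA\le0$ by \eqref{eq:adj}. By Lemma~\ref{lem:KV}, $L$ is not big on $\Sigma$, and hence $\dim e(\Sigma)=r-1$. Two general points of $W'$ lie on such a curve $C$. So the boundaries $\Delta$ of all general leaves have the same image $Y\subset X$.

The finite morphism $\Delta\to Y^\nu$ has degree $1$ or $2$. In the first case we take $\Delta_0=Y^\nu$ and $\kk_1=\kk$.

In the second case, the covering involution acts on $(\Delta,L)$, and it acts trivially on the fibers of $L$ at its fixed points. So the linear subspace of $\bP^r$ on which all invariant linear forms vanish is disjoint from $\Delta$. It is therefore a point, $Y^\nu=\bP^{r-1}$, and $\Delta\to Y^\nu$ is a linear projection, branched along a quadric. The double cover $\Sigma^\nu\to\bP^{r-1}\times C$ has a branch divisor of class $2L+bf$ with $b\ge0$, and
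\[
K_{\Sigma^\nu/C}\equiv-(r-1)L+\tfrac b2f.
\]
By \eqref{eq:adj}, $b=0$. So the branch quadric $\{q_1=0\}\subset\bP^{r-1}$ does not depend on the leaf. Consequently $\Delta_\kk$ has equation $x_0^2=h\,q_1(x_1,\dots,x_r)$ for some $h\in\kk^*$. Take $\kk_1=\kk(\sqrt h)$ and $\Delta_0=\{x_0^2=q_1\}$.
\end{proof}

From now on $\kk_1$ is this field, and we write $\Delta$ for $\Delta_0$. Put $\Gamma=\mathrm{Gal}(\kk'/\kk_1)$. The normalization of the horizontal part of $B'$ is $\Delta\times W'$, because both are normal, finite over $X\times W'$, and have the same function field. The group $\Gamma$ acts trivially on the factor $(\Delta,L)$.

\begin{lemma}\label{lem:fibers}
The cover $X_1\to X$ is quasi-\'etale. There is a $\Gamma$-invariant smooth big open subset $W^\circ\subset W'$, over which $\pi$ is flat, with the following property. For every $w\in W^\circ$, the fiber $F_w$ is a variety of minimal degree, and $\Delta\times\{w\}\to F_w$ is an embedding onto a quadric.
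\end{lemma}

\begin{proof}
We have $\Sigma^\nu=\Delta\times C$, so $\Diff=0$ by \eqref{eq:adj}. Let $w\in C$. By \ref{say:curves}(1), $\Delta\times\{w\}$ maps birationally onto a divisor of degree $2$ in a unique component $F_1$ of $F_w$, and $F_1\not\subset\Supp B_C$. By Lemma~\ref{lem:component}, $F_w$ is irreducible.

Hence there is a smooth big open subset $W^\circ$ over which $\pi$ is flat with integral fibers and $\Delta\times\{w\}$ maps birationally onto its image. We may take it $\Gamma$-invariant. By semicontinuity $h^0(F_w,L)\ge d+r$, so $F_w$ has minimal degree by Theorem~\ref{thm:fujita}(1). The image of $\Delta\times\{w\}$ has degree $2$, so it spans a $\bP^r$. Thus $H^0(F_w,L)\to H^0(\Delta,L)$ is surjective, and $\Delta\times\{w\}\to F_w$ is an embedding.

An element $\gamma$ as in \ref{say:curves}(2) would fix all of $F_w$, including $\Delta\times\{w\}$. This contradicts the last assertion of Lemma~\ref{lem:constant}.
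\end{proof}

Put $U^\circ=\pi^{-1}(W^\circ)$. This is a big open subset of $U'$, so
\begin{equation}\label{eq:ring}
S:=S(X_1,L)=\Big(\bigoplus_{k\ge0}H^0(U^\circ,kL)\Big)^\Gamma.
\end{equation}
The sheaf $\sE=\pi_*L$ is a vector bundle on $W^\circ$, we have $U^\circ\subset\bP(\sE)$, and restriction to $\Delta$ gives a surjection
\begin{equation}\label{eq:res}
\sE\longrightarrow H^0(\Delta,L)\otimes\sO_{W^\circ}.
\end{equation}
If $d=1$, then \eqref{eq:res} is an isomorphism and $S=\bC[x_0,\dots,x_r]$. This is impossible since $n>r$. So $d\ge2$.

\subsection{Coordinates on the leaves}

\begin{say}\label{say:jets}
The morphism $\Delta\to X$ is an immersion at a general point $y$. So for $x\in H^0(\Delta,L)$ we can choose a local section $\phi_{x,y}$ of $L$ on $X$, defined near the image of $y$, whose pullback to $\Delta$ has the same $1$-jet at $y$ as $x$. The section $e^*\phi_{x,y}$ is $\Gamma$-invariant. It is defined along the whole of $\{y\}\times W^\circ$, because $e$ maps this subvariety to a point.
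\end{say}

\begin{prop}\label{prop:quadric}
If $d=2$, then $X_1$ is of quadric type.
\end{prop}

\begin{proof}
Let $\sN$ be the kernel of \eqref{eq:res}. It is a line bundle, and its fiber at $w$ is spanned by an equation of the hyperplane section $\Delta\subset F_w$. Fix a general point $y\in\Delta$ and a basis $x_0,\dots,x_r$ of $H^0(\Delta,L)$.

For every $w\in W^\circ$, the quadric $F_w$ is smooth at $y$, and the equation of $\Delta$ has nonzero differential there. So $x_i$ has a unique extension to $H^0(F_w,L)$ with the same $1$-jet at $y$ as $e^*\phi_{x_i,y}$. These extensions depend algebraically on $w$. They give a $\Gamma$-equivariant splitting $\sE=\sO^{\oplus r+1}\oplus\sN$.

Let $q$ be an equation of $\Delta\subset\bP^r$. Each $F_w$ has a unique equation restricting to $q$. So $U^\circ\subset\bP(\sE)$ is defined by a $\Gamma$-invariant section
\[
\Phi=q(x)+\sum\ell_ix_i+c,\qquad\ell_i\in H^0(W^\circ,\sN),\quad c\in H^0(W^\circ,\sN^2).
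\]
We may choose the basis so that $\Phi$ is monic of degree $2$ in $x_0$. Then $\bigoplus_k\pi_*(kL)$ is free over $\mathrm{Sym}(\sN)[x_1,\dots,x_r]$, with basis $1,x_0$. By \eqref{eq:ring},
\begin{equation}\label{eq:R}
S=R[x]/(\Phi),\qquad\text{where }\ R=\Big(\bigoplus_{j\ge0}H^0(W^\circ,\sN^j)\Big)^\Gamma.
\end{equation}
The ring $R$ is a normal domain with $R_0=\bC$. It is finitely generated because $R/(c)=S/(x_0,\dots,x_r)$ is, and it has dimension $n-r+1\ge2$. The action of $\Gm$ is free on $\{c=0\}\subset\Spec^\times R$, since this set embeds equivariantly in $\Spec^\times S$. In particular the action on $R$ is faithful. Finally, ratios of elements of $R$ of equal degree lie in $\kk_1$. So the foliation is tangent to the fibers of $X_1\map\Proj R$, and these have dimension $r$.
\end{proof}

\begin{prop}\label{prop:toric}
If $d\ge3$, then $(F,\Delta)$ is a model pair. The cover $X_1$ is of Veronese type if $F$ is the Veronese cone, and of scroll type if $F$ is a scroll.
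\end{prop}

\begin{proof}
\emph{Step 1: the bundle of frames.} By Lemma~\ref{lem:divisors}, each $(F_w,\Delta)$ with $w\in W^\circ$ is a model pair. A model pair is determined by $d$ and the rank of $\Delta$, with one exception. For $d=4$ and rank $3$, both the Veronese cone and the scroll of $\sO(2)^{\oplus2}\oplus\sO^{\oplus r-2}$ occur. Their general surface sections are $\bP^2$ and $\bP^1\times\bP^1$, which are not deformation equivalent. So all the pairs $(F_w,\Delta)$ are isomorphic to a single model pair $(F,\Delta)$. We use the notation of Definition~\ref{def:model} and Lemma~\ref{lem:group}.

Locally on $W^\circ$, the family of pairs is given by a morphism to a single orbit of $\mathrm{GL}(H^0(F,L))$ in a product of Hilbert schemes. So the linear isomorphisms $(F,\Delta,L)\to(F_w,\Delta,L)$ form a $\hat G$-torsor over $W^\circ$. Restriction to $\Delta$ gives a morphism from $W^\circ$ to the set of cosets of the image of $\hat G$ in $\Aut(\Delta,L)$. This set is finite by Lemma~\ref{lem:group}(1), so the morphism is constant. After composing the embedding $\Delta\subset F$ with an automorphism of $(\Delta,L)$, the isomorphisms that are the identity on $(\Delta,L)$ therefore form a $G$-torsor $\sP\to W^\circ$. The group $\Gamma$ acts on $\sP$, commuting with $G$.

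\smallskip
\emph{Step 2: reduction to $\Gm$.} For $x\in A_{1,0}$ and general $y\in\Delta$, consider the linear form
\[
\lambda^j_{x,y}:\fg_j\to\bC,\qquad\xi\mapsto(t^{-j}\,\xi x)(y),
\]
where we fix a generator of the fiber of $L$ at $y$. By Lemma~\ref{lem:group}(3), these forms span $\fg_j^*$. For $j=1,2$, choose a finite set $I_j$ of pairs $(x,y)$ for which they form a basis.

For $\psi\in\sP$ and $(x,y)\in I_j$, restrict $\psi^*e^*\phi_{x,y}$ to the curve $\{y\}\times\bA^1\subset F$, and let $\epsilon^j_{x,y}(\psi)$ be the coefficient of $t^j$ in its Taylor expansion. We obtain a $\Gamma$-invariant morphism
\[
\epsilon=(\epsilon^1,\epsilon^2):\sP\longrightarrow\bC^{I_1}\times\bC^{I_2},
\]
whose component $\epsilon^j$ has weight $j$ for the action of $\Gm$.

Let $\phi_0+\phi_1+\cdots$ be the expansion of $\psi^*e^*\phi_{x,y}$ in powers of $t$. Composing $\psi$ with $\exp(\xi_1+\xi_2)\in G_u$, where $\xi_j\in\fg_j$, replaces $\phi_1$ and $\phi_2$ by
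\[
\phi_1+\xi_1\phi_0\qquad\text{and}\qquad\phi_2+\xi_2\phi_0+\xi_1\phi_1+\tfrac12\xi_1^2\phi_0.
\]
The sections $\phi_0$ and $x$ have the same $1$-jet at $y$, so $(t^{-j}\xi_j\phi_0)(y)=\lambda^j_{x,y}(\xi_j)$. Thus $\epsilon^1$ changes by an invertible linear function of $\xi_1$. Similarly, $\epsilon^2$ changes by an invertible linear function of $\xi_2$ plus a function of $\xi_1$. Hence $\epsilon$ maps each $G_u$-orbit isomorphically onto $\bC^{I_1}\times\bC^{I_2}$. It follows that $\epsilon^{-1}(0)\subset\sP$ is a $\Gamma$-invariant $\Gm$-torsor over $W^\circ$.

\smallskip
\emph{Step 3: the section ring.} The polarized family $(U^\circ,L)$ is associated with this $\Gm$-torsor. So there is a $\Gamma$-linearized line bundle $\sN$ on $W^\circ$ such that
\[
\bigoplus_k\pi_*(kL)=\bigoplus_{k,j}A_{k,j}\otimes\sN^j
\]
as algebras, with $\Gamma$ acting trivially on $A$. Define the normal domain $R$ as in \eqref{eq:R}. By \eqref{eq:ring},
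\[
S=\bigoplus_{k,j}A_{k,j}\otimes R_j.
\]

Suppose that $F$ is the Veronese cone. Then $S$ is the even part of $R[x_0,x_1,z_1,\dots,z_{r-2}]$, with degrees halved. Setting $x=z=0$ exhibits $\bigoplus_kR_{2k}$ as a graded quotient of $S$. So this ring is finitely generated. The odd part of $R$ is isomorphic to an ideal of it, so $R$ is finitely generated as well. As $\Gm$ acts freely on $\Spec^\times S$, the stabilizers on $\Spec^\times R$ have order at most $2$. The odd part of $R$ is nonzero, since $-1\in\Gm\subset G$ acts nontrivially on the leaves and hence on $S$.

Suppose that $F$ is a scroll, and put $a=d-2$. Then $A_{k,j}=H^0(\bP^1,S^{k-j}\sQ\otimes\sO(aj))$. Kill the summands with $j<k$, and evaluate at a point of $\bP^1$. This exhibits $R$ as a graded quotient of $S$. So $R$ is finitely generated, and $\Gm$ acts freely on $\Spec^\times R$.

In both cases $\dim R=n-r+1\ge2$, so $R$ is a base ring. In the scroll case it is the section ring of an ample line bundle on $\Proj R$, and $S$ is the ring in Theorem~\ref{thm:main}(4). The foliation is identified as in Proposition~\ref{prop:quadric}.
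\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:leaves}]
The constructions give del Pezzo triples by Proposition~\ref{prop:converse}. Consider a del Pezzo triple that is not of cone type, and apply Proposition~\ref{prop:leaf}. If $\Delta$ is not prime, we conclude by Proposition~\ref{prop:reducible}. If $\Delta$ is prime, then $d\ge2$, and $X_1\to X$ is quasi-\'etale by Lemma~\ref{lem:fibers}. Propositions~\ref{prop:quadric} and \ref{prop:toric} then give cases (a), (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim1}]
Apply Theorem~\ref{thm:main} with $n=r+1$. The cone and scroll types give (1) and (3).

In the quadric and Veronese types, $R$ has dimension $2$, and its stabilizers on $\Spec^\times R$ have order at most $2$. By \cite{Dem88}, $R=\bigoplus_jH^0(W,\lfloor jD\rfloor)$ for an ample $\bQ$-divisor $D$ on the smooth curve $W=\Proj R$. The order of the stabilizer above $w\in W$ is the denominator of the coefficient of $D$ at $w$. This gives (2).

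Consider the linear type. If $\rho=0$, then $V$ is a curve. No fiber of $p$ is exceptional, so $\Theta=0$ and $\deg\sE=2\deg\sN$. As $\sigma$ is exceptional, $0=L^r\cdot\sigma=\deg\sE-\deg\sN$. Then $L^n=\deg\sE=0$, which is absurd. So $\rho=1$, and $V$ is a surface. By its construction in \ref{say:linear}, $V$ is finite over $\Chow(X)$. So the preimage of any curve of $V$ maps onto a divisor of $X$, and $\Theta=0$. Finally, $\sigma$ is exceptional exactly when the number
\[
L^r\cdot\sigma=c_1(\sE)^2-c_2(\sE)-c_1(\sE)\cdot c_1(\sN)=-c_2(\sE)-K_\sC\cdot c_1(\sE)
\]
vanishes. This gives (4).
\end{proof}

\end{document}
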